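\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Uniqueness of Protected Couplings in String Theory on K3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all duality invariant solutions of the supersymmetry constraints on the 4- and 6-derivative tensor multiplet couplings of type IIB string theory on K3. Power law singularities of any order are allowed where strings in finitely many duality orbits become tensionless, and nothing is assumed at infinite distance. The solutions of the 4-derivative constraint are exactly the theta lifts of weakly holomorphic modular forms of weight $-12$. The 6-derivative constraint is solvable only if this form is a multiple of $1/\eta^{24}$, and it then fixes the 6-derivative coupling up to one additive constant. Thus the moduli dependence previously inferred from type II/heterotic duality, including the ADE singular locus, follows from supersymmetry and U-duality. For the heterotic string on $T^7$ no additive constant remains, and the same argument establishes the exact couplings conjectured by Obers and Pioline and by Bossard, Cosnier-Horeau and Pioline.
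\end{abstract}

\tableofcontents

\section{Introduction}

Protected couplings in string theory obey differential equations on the moduli space. An exact formula is usually proposed by exhibiting one duality invariant solution with the right limits. To derive the formula, one must also know that there are no others. In this paper we settle this question for type IIB string theory on K3.

The $H^4$ and $D^2H^4$ interactions of the 21 tensor multiplets have coefficients $f^{(4)}$ and $f^{(6)}$, which we abbreviate as $F$ and $G$. Lin, Shao, Wang and Yin \cite{LSWY} showed that they obey equations of the schematic form
\begin{equation}\label{schematic}
\nabla_A\cdot\nabla_B F\sim F,\qquad \nabla_A\cdot\nabla_B G\sim G+F^2 .
\end{equation}
Using type II/heterotic duality, they identified $F$ and $G$ with the $q=5$ case of the integrals
\begin{equation}\label{integrals}
\begin{aligned}
(F_*)_{ABCD}&\propto \frac{\partial^4}{\partial y^A\partial y^B\partial y^C\partial y^D}\bigg|_{y=0}
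\int_{{\cal F}_1}\frac{d^2\tau}{\tau_2^{2-q/2}}\,\frac{\Theta_\Lambda(y|\tau)}{\Delta(\tau)},\\
(G_*)_{AB,CD}&\propto (\epsilon_{IK}\epsilon_{JL}+\epsilon_{IL}\epsilon_{JK})
\frac{\partial^4}{\partial y_I^A\partial y_J^B\partial y_K^C\partial y_L^D}\bigg|_{y=0}
\int_{{\cal F}_2}\frac{d^6\Omega}{(\det{\rm Im}\,\Omega)^{3-q/2}}\,\frac{\Theta_\Lambda(y|\Omega)}{\Psi_{10}(\Omega)} .
\end{aligned}
\end{equation}
Here $\Lambda$ is the even unimodular lattice of signature $(q+16,q)$, $\Theta_\Lambda$ is its theta function at genus one or two, $\Delta=\eta^{24}$, and $\Psi_{10}$ is the Igusa cusp form. The first formula goes back to \cite{KOP}. The second relies on the absence of heterotic corrections beyond two loops. This was left unproved in \cite{LSWY}, where it was also noted that the checks performed allow one to add homogeneous solutions of \eqref{schematic}.

The most complete later study is that of Bossard, Cosnier-Horeau and Pioline \cite{BCP1,BCP2,BCP3}. They extended the equations to general $q$ and showed that the integrals satisfy them, including the quadratic source. Extending \cite{OP}, they conjectured that the $q=8$ integrals are the exact couplings of the heterotic string on $T^7$, and tested this in many limits. These works construct solutions but do not classify them. In a recent study of a related eight dimensional problem \cite{BLM}, the statement that the general solution is a theta lift enters as an assumption.

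We give the classification for $q=4,5,7,8$. We call a coupling \emph{admissible} if it is duality invariant and has at worst power law singularities, located where the central charge vanishes for lattice vectors of bounded positive norm. The precise definition is in Section \ref{sec:constraints}. We do not specify which vectors occur or the form of the singularity, and we impose no growth condition at infinite distance. We prove three statements.
\begin{enumerate}
\item[(I)] The admissible solutions $F$ of the first equation are exactly the integrals obtained from $F_*$ by replacing $1/\Delta$ with $\psi\in\Delta^{-1}\mathbb R[j]$, where $j$ is the modular invariant.
\item[(II)] If the second equation has an admissible solution $G$ for such an $F$, then $\psi$ is a constant multiple of $1/\Delta$.
\item[(III)] Two admissible solutions $G$ with the same $F$ coincide when $q=4,7,8$. When $q=5$ they differ by a constant multiple of $\delta_{AB}\delta_{CD}-\delta_{A(C}\delta_{D)B}$.
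\end{enumerate}
Together with the known solution \eqref{integrals}, these give the complete list of admissible solutions for type IIB string theory on K3,
\begin{equation}\label{main}
\boxed{\;F=\kappa F_*,\qquad G_{AB,CD}=\kappa^2(G_*)_{AB,CD}+\mu\,\big(\delta_{AB}\delta_{CD}-\delta_{A(C}\delta_{D)B}\big)\;}
\end{equation}
with $\kappa,\mu\in\mathbb R$. For $q=4,7,8$ the same holds with $\mu=0$. The constant $\kappa$ reflects a scaling symmetry of \eqref{schematic}. Neither constant can be fixed by the equations.

Statement (II) is the nonlinear part of the result. The 4-derivative constraint has infinitely many independent solutions, with singularities for charges of any positive norm. It is supersymmetry at six derivatives that restricts the singularities to the roots of $\Lambda$. Statement (I) is an analog of Bruinier's converse theorem for Borcherds products \cite{Bruinier}. For arguments that exclude cusp forms in maximally supersymmetric theories, see for instance \cite{BK}.

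Our method is to read \eqref{schematic} as a Laplace equation on each member of a family of hyperbolic subspaces of the moduli space. We set this up in Section \ref{sec:setup}. Section \ref{sec:smooth} classifies the smooth homogeneous solutions, and Section \ref{sec:sing} determines the possible singularities. Statements (I)--(III) are proved in Section \ref{sec:proof}, and applied to the K3 CFT and the heterotic string in Section \ref{sec:implications}. The longer computations are in the appendices.

\section{Differential constraints and hyperbolic leaves}\label{sec:setup}

\subsection{The moduli space}

Throughout, $q\in\{4,5,7,8\}$ and $p=q+16$. The bilinear form on $\Lambda\otimes\mathbb R=\mathbb R^{p,q}$ is written $v\circ w$. Let $X$ be the space of negative definite $q$-planes $x$, and let $V$ be the bundle with fibers $V_x=x^\perp$. A vector decomposes as $v=v_L+v_R$ with $v_L\in V_x$ and $v_R\in x$, and $|v_R|^2=-v_R\circ v_R$. We will only need invariance under
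\begin{equation}
\Gamma=O(\Lambda)\cap SO_0(p,q).
\end{equation}

We identify $O(p,q)$ with the space of orthonormal frames $(e_A,\tilde e_i)$, where $A=0,\dots,p-1$ and $i=1,\dots,q$. A tensor field $T$ with indices in $V$ is then a function on $O(p,q)$. Its covariant derivatives are given by the left invariant vector fields $P_{Ai}$, where the boost $P_{Ai}$ maps $e_A\mapsto\tilde e_i$ and $\tilde e_i\mapsto e_A$. For a unit vector $u$, define
\begin{equation}
\Box_{AB}=\frac12\sum_i\,(P_{Ai}P_{Bi}+P_{Bi}P_{Ai}),\qquad \Box_u=u^Au^B\,\Box_{AB}.
\end{equation}
This $\Box_{AB}$ is four times the operator ${\cal D}^2_{AB}$ of \cite{BCP1}.

Given $x$ and a unit vector $u\in V_x$, the negative $q$-planes in $x\oplus\mathbb Ru\cong\mathbb R^{1,q}$ form a totally geodesic hyperbolic space of dimension $q$. We call it a \emph{leaf}. A point of the leaf is specified by its unit normal $u'\in\mathbb R^{1,q}$. Along the leaf, $V$ has a parallel trivialization by $u'$ and the fixed vectors orthogonal to $\mathbb R^{1,q}$. In this trivialization $\Box_u$ is the scalar Laplacian of the leaf, acting on each component. For fixed $v$, the function $w=v\circ u'$ on the leaf obeys
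\begin{equation}\label{leaf}
|v_R|^2=w^2+{\rm const},\qquad |\nabla w|^2=|v_R|^2,\qquad \Box_u w=q\,w .
\end{equation}

\subsection{The constraints on $f^{(4)}$ and $f^{(6)}$}\label{sec:constraints}

The real tensor $F_{ABCD}$ is totally symmetric, and we encode it in the polynomial $F(y)=F(y,y,y,y)$. The real tensor $G_{AB,CD}$ is symmetric in each pair and under exchange of the pairs, and obeys $G_{A(B,CD)}=0$. We encode it in $G(y,z)=G_{AB,CD}\,y^Ay^Bz^Cz^D$, which depends only on the bivector spanned by $y$ and $z$.

For either tensor, $T_{uu}$ and $\tr T$ denote the contractions of the first two indices with $u\otimes u$ and with $\delta$. The operator $N_u$ counts the indices along $u$, so that $N_uF=(u\cdot y)\,\partial_uF$, where $\partial_u=u\cdot\partial/\partial y$. For symmetric 2-tensors we set
\begin{equation}
(b\wedge b')(y,z)=b(y,y)\,b'(z,z)+b(z,z)\,b'(y,y)-2\,b(y,z)\,b'(y,z).
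\end{equation}
The supersymmetry constraints state that, for every unit vector $u$,
\begin{align}
\Box_uF&=L_uF,\label{Feq}\\
\Box_uG&=L_uG-4\pi\,S_u(F),\label{Geq}
\end{align}
where
\begin{equation}\label{Ldef}
\begin{aligned}
L_uF&=(2-q)F+(4-q)N_uF+y^2\partial_u^2F,\\
L_uG&=2(3-q)G+(6-q)N_uG+2\,\delta\wedge G_{uu},\\
S_u(F)(y,z)&=\sum_B\Big[F(u,e_B,y,y)\,F(u,e_B,z,z)-F(u,e_B,y,z)^2\Big].
\end{aligned}
\end{equation}
These are equations (4) and (5) of \cite{BCP1}. For $q=5$ they are the equations of \cite{LSWY}, up to a rescaling of $G$. We take them, with their coefficients, as our starting point. The further constraints found in \cite{BCP1,BCP2} will not be used.

We write $L_u=u^Au^BL_{AB}$, and similarly for $S_u$. By the \emph{homogeneous equation} we mean $\Box_uT=L_uT$, for $T$ of either symmetry type. Two components of $L_u$ decouple from the rest:
\begin{equation}\label{diag}
(L_uF)(u)=5(6-q)\,F(u),\qquad (L_uG)(u,z)=4(5-q)\,G(u,z).
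\end{equation}

For $\ell\circ\ell>0$, the locus $Z_\ell=\{x:\ell_R=0\}$ has codimension $q$. When $q=5$, it is where a BPS string of charge $\ell$ would be tensionless. For any $M$, the loci with $\ell\in\Lambda$ and $0<\ell\circ\ell\le 2M$ form a locally finite family. Let $Z_\ell^\circ$ be the set of points of $Z_\ell$ that lie on no other member of the family. It is open, dense and connected in $Z_\ell$.

A tensor field $T$ is \emph{admissible} if it is $\Gamma$-invariant and there are numbers $M$ and $d$ such that $T$ is smooth away from these loci, and $T=O(|\ell_R|^{-d})$ near each point of each $Z_\ell^\circ$. The equations are imposed only away from the loci.

\subsection{Theta lifts}

The weakly holomorphic modular forms of weight $-12$ with real coefficients are the functions $\psi=\sum_n c(n)e^{2\pi in\tau}\in\Delta^{-1}\mathbb R[j]$. Since $j^k/\Delta$ has a pole of order $k+1$, any finitely supported sequence $c(-1),c(-2),\dots$ belongs to exactly one such form. For $\lambda\in\Lambda$ and $y\in V_x$ let
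\begin{equation}\label{seed}
\theta_\lambda=\tau_2^{q/2}\exp\Big(\pi i\tau\,\lambda\circ\lambda-2\pi\tau_2|\lambda_R|^2+2\pi i\,\lambda\circ y+\frac{\pi y^2}{2\tau_2}\Big).
\end{equation}
The part $\Theta_k$ of $\sum_\lambda\theta_\lambda$ of degree $k$ in $y$ has modular weight $8+k$. Define
\begin{equation}
\Phi[\psi]=\frac{4!}{(2\pi)^4}\int_{{\cal F}_1}\frac{d\tau_1d\tau_2}{\tau_2^2}\;\psi\,\Theta_4,\qquad F_*=\Phi[1/\Delta].
\end{equation}
The integral is cut off at $\tau_2=R$, and the multiple of $R^{q/2-3}$ coming from $\lambda=0$ is subtracted before $R\to\infty$. For every $\psi$, the lift $\Phi[\psi]$ solves \eqref{Feq}. This is the computation of \cite{LSWY,BCP2}, of which Appendix \ref{app:theta} gives a short version.

The singularities come from the region $\tau_2\ge1$, where the $\tau_1$ integral selects $n=-\lambda\circ\lambda/2$. By \cite[Theorem 6.2]{Borcherds}, near any point $x$,
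\begin{equation}\label{singular}
\Phi[\psi]=\sum_{0\ne\lambda\in\Lambda\cap V_x}c(-\tfrac12\lambda\circ\lambda)\,\varphi_\lambda+{\rm smooth},
\end{equation}
where, with a constant $\gamma_q>0$,
\begin{equation}\label{phi}
\begin{aligned}
\varphi_\lambda(y)&=\int_1^\infty d\tau_2\,\tau_2^{q/2-2}e^{-2\pi\tau_2|\lambda_R|^2}
\Big[(\lambda\circ y)^4-\frac{3y^2(\lambda\circ y)^2}{2\pi\tau_2}+\frac{3y^4}{16\pi^2\tau_2^2}\Big]\\
&=\gamma_q\,\frac{(\lambda\circ y)^4}{|\lambda_R|^{q-2}}+O\big(|\lambda_R|^{4-q}\log|\lambda_R|\big).
\end{aligned}
\end{equation}
In particular $\Phi[\psi]$ is admissible.

At genus two we quote the following result. The integral $G_*$, suitably normalized (and renormalized when $q>6$), solves \eqref{Geq} with $F=F_*$; see \cite{BCP1} and \cite[Section 3.3]{BCP3}. It is admissible, with the power law singularities of super Yang-Mills loop integrals on the loci $\ell\circ\ell=2$; see \cite[Appendix B.2]{LSWY} and \cite[Appendix B.3]{BCP3}. This result is needed only to pass from (I)--(III) to \eqref{main}.

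\section{Smooth solutions}\label{sec:smooth}

In this section $T$ is a $\Gamma$-invariant solution of the homogeneous equation that is smooth on all of $X$. We show that \emph{$T=0$, unless $q=5$ and $T$ is a constant multiple of $\delta\wedge\delta$.}

\subsection{Growth at infinite distance}

We first show that $T$ is automatically square integrable. The argument is modeled on the use of pseudoconcavity for holomorphic automorphic forms \cite{AG}, with leaves in place of complex discs. It needs one algebraic estimate, proved in Appendix \ref{app:algebra}: for any 16 orthonormal vectors $u_1,\dots,u_{16}$,
\begin{equation}\label{tracebound}
\frac1{16}\sum_{k=1}^{16}\langle T,L_{u_k}T\rangle\ge-(q+4)\,|T|^2 .
\end{equation}

Choose a smooth non-increasing function $\chi$ that equals 1 on $[0,\frac14]$ and 0 on $[\frac12,\infty)$. Set $N=q+5$ and define the smooth $\Gamma$-invariant height function
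\begin{equation}
h(x)=\sum_{0\ne n\in\Lambda,\ n\circ n=0}|n_R|^{-N}\chi(|n_R|).
\end{equation}
The positive definite norm $|v_L|^2+|v_R|^2$ is at least 2 on lattice vectors that are not null, and equals $2|v_R|^2$ on null ones. It is therefore bounded away from zero on each set $\{h\le h_0\}$. By Mahler's criterion these sets are compact modulo $\Gamma$.

Fix $x$. If $n,n'$ are null lattice vectors with $|n_R|,|n_R'|\le\frac12$, then $|n\circ n'|\le 2|n_R||n'_R|<1$, and hence $n\circ n'=0$. All such vectors thus span an isotropic subspace, of dimension at most $q$. Since $p-q=16$, we can choose orthonormal $u_1,\dots,u_{16}\in V_x$ orthogonal to this subspace. Let $u$ be one of them. By \eqref{leaf}, each of these $|n_R|$ is minimized on the leaf at $x$, and $\Box_u|n_R|=|n_R|$ there. No other null vector contributes to $h$ near $x$. So $h$ has a local maximum on the leaf at $x$, and
\begin{equation}\label{concave}
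\Box_uh\le-Nh\qquad{\rm at}\ x.
\end{equation}

Now let $x$ maximize $|T|/(1+h)$ on $\{h\le h_0\}$, and suppose the maximum is not zero. Near $x$, each of the 16 leaves stays inside this set, \emph{even if $x$ lies on its boundary}. Hence $\log|T|-\log(1+h)$ has a local maximum on each leaf at $x$. The gradient of $h$ along the leaf vanishes at $x$, and so that of $|T|$ does too. It follows that
\begin{equation}
\frac{\langle T,L_uT\rangle}{|T|^2}\le\Box_u\log|T|\le\frac{\Box_uh}{1+h}\le-\frac{(q+5)\,h}{1+h}.
\end{equation}
Averaging over the $u_k$ and using \eqref{tracebound} gives $h(x)\le q+4$. The maximum is therefore attained in a set that is compact modulo $\Gamma$ and independent of $h_0$. Letting $h_0\to\infty$, we obtain
\begin{equation}\label{growth}
|T|\le C\,(1+h)\qquad{\rm on}\ X.
\end{equation}

The vectors $n_R$ that contribute to $h(x)$ lie in a lattice of rank at most $q$, and $N>q$. So $h\le C'\max_n|n_R|^{-N}$, and $h^2$ is bounded by a multiple of $\sum|n_R|^{-2N}$, summed over primitive null vectors with $|n_R|\le\frac12$. Primitive vectors of a given norm form a single $\Gamma$-orbit, by Eichler's criterion \cite[Proposition 3.3]{GHS}. Unfolding the sum in horospherical coordinates, with $r=|n_R|$, gives
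\begin{equation}
\int_{\Gamma\backslash X}h^2\le C''\int_0^{1/2}\frac{dr}{r}\,r^{\,p+q-2-2N}<\infty,
\end{equation}
since $p+q-2-2N=4$. As $\Gamma\backslash X$ has finite volume \cite{BHC}, $T$ is square integrable.

\subsection{Square integrable solutions}

Regard the components of $T$ as functions on $\Gamma\backslash O(p,q)$, and $u$ as a fixed unit vector in $\mathbb R^p$. Both $T$ and $\Box_uT=L_uT$ are square integrable. The manifold is complete in a left invariant metric, so the usual cutoff argument permits integration by parts. Thus $\Box_u$ is symmetric and non-positive on the span of the components of $T$.

If $q=4$, both eigenvalues in \eqref{diag} are positive. Hence $F(u)=0$ and $G(u,z)=0$ for all $u$ and $z$, so $T=0$.

Let $q\ge5$. The matrix $\int T\,T^{\sf T}$ is positive semidefinite and commutes with $O(p)$. Each of the two tensor representations is a sum of three inequivalent irreducible ones, given by traceless tensors of rank 4, 2 and 0. The matrix acts on them by numbers $s_4,s_2,s_0\ge0$. For tensors $Y_k$ and $Y_l$ in the pieces of rank $k$ and $l$, the symmetry of $\Box_u$ reads
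\begin{equation}\label{symmetry}
s_l\,\langle Y_k,L_uY_l\rangle=s_k\,\langle Y_l,L_uY_k\rangle .
\end{equation}
With the matrix elements computed in Appendix \ref{app:algebra}, this gives
\begin{equation}\label{signs}
\begin{aligned}
&{\rm type}\ F:&&(4-q)\,s_2=24\,s_4,\\
&{\rm type}\ G:&&(5-q)\,s_0=21\,s_2,\qquad (6-q)\,s_2=20\,s_4 .
\end{aligned}
\end{equation}

For type $F$, positivity forces $s_2=s_4=0$, so $T=\phi\,y^4$ for a scalar $\phi$. But
\begin{equation}
L_u\,y^4=(6-q)\big(y^4+4(u\cdot y)^2y^2\big)
\end{equation}
is not proportional to $y^4$, whereas $\Box_uT$ is. Hence $\phi=0$.

For type $G$, the first relation gives $s_2=0$, and also $s_0=0$ if $q>5$. The second gives $s_4=0$. There remains the case $q=5$ with $T=\phi\,\delta\wedge\delta$. Here $L_u(\delta\wedge\delta)=0$ by \eqref{Lconst}, so $\Box_u\phi=0$ for all $u$. Integration by parts shows that $\phi$ is constant. Conversely, every constant $\phi$ gives a solution.

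\section{Singularities at the tensionless string loci}\label{sec:sing}

\subsection{The multipole expansion}\label{sec:multipole}

Fix a locus $Z=Z_\ell$. It is the symmetric space of $H=SO_0(p-1,q)$, and the leaves through its points in the direction $\ell$ fiber $X$ over $Z$. We use the frames
\begin{equation}\label{fermi}
g=g_0\exp(t\,\omega^iP_{0i}),\qquad t\ge0,\quad\omega\in S^{q-1},
\end{equation}
where $g_0$ is a frame with $e_0=\ell/\sqrt{\ell\circ\ell}$. Then $|\ell_R|=\sqrt{\ell\circ\ell}\,\sinh t$. For $a=1,\dots,p-1$, let $D_{ai}$ be the derivative $P_{ai}$ acting on $g_0$ at fixed $t$ and $\omega$. Let $K_a$ be the rotation generator in the $(0,a)$ plane, acting on the tensor indices. Write $\nabla_S$ for the gradient on $S^{q-1}$, and abbreviate ${\sf s}=\sinh t$, ${\sf c}=\cosh t$. In Appendix \ref{app:fermi} we show that, with no sum over $a$,
\begin{align}
\Box_{00}&=\partial_t^2+(q-1)\coth t\,\partial_t+{\sf s}^{-2}\,\nabla_S^2,\label{box00}\\
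\Box_{0a}&={\sf s}^{1-q}\,\partial_t\,{\sf s}^{q-1}{\sf c}^{-1}(\omega\cdot D_a+{\sf s}K_a)
+{\sf s}^{-1}\big(\nabla_S-(q-1)\omega\big)\cdot D_a-\tfrac q2K_a,\label{box0a}\\
\Box_{aa}&=\tanh t\,\partial_t+D_a\cdot D_a-(\omega\cdot D_a)^2+{\sf c}^{-2}(\omega\cdot D_a+{\sf s}K_a)^2 .\label{boxaa}
\end{align}

For later use we allow a source. Let $T$ be defined near $Z^\circ$ for $t>0$, and invariant under the stabilizer $\Gamma_\ell$ of $\ell$. Suppose that
\begin{equation}\label{sourced}
(\Box_{AB}-L_{AB})\,T=J_{AB},\qquad T=O(t^{-d}),
\end{equation}
where $J_{AB}$ and its $D$-derivatives are $O(t^{2-q})$. All estimates are locally uniform along $Z^\circ$. Let $T_k$ be the projection of $T$ to the spherical harmonics of degree $k$ in $\omega$. We claim that
\begin{equation}\label{monopole}
T_0=\alpha\,t^{2-q}+O(t^{4-q}\log t),\qquad T_k=O(t^{4-q}\log t)\quad(k\ge1),
\end{equation}
\emph{where $\alpha$ is a constant tensor built from $e_0$ and $\delta$.} The remainders obey the same bounds after applying $t\partial_t$ or $D$-derivatives. Since $\alpha$ has four indices, it is even under $e_0\to-e_0$.

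By \eqref{box00}, $T_k$ obeys an ordinary differential equation in $t$ whose coefficients do not depend on $g_0$. It has a regular singular point at $t=0$, with exponents $k$ and $2-q-k$. Variation of constants gives
\begin{equation}\label{radial}
T_k=t^{2-q-k}\big(1+O(t^2)\big)\,\alpha_k(g_0,\omega)+O(t^{4-q}\log t),
\end{equation}
where the factor in parentheses is a matrix depending only on $t$. The coefficient $\alpha_k$ is a linear expression in the Cauchy data at a fixed radius and a convergent integral of $J_{00}$. It is therefore smooth along $Z^\circ$, and \eqref{radial} may be differentiated as claimed. The bound on $T$ implies that only finitely many $\alpha_k$ are nonzero. If all of them vanish we are done. Otherwise let $k$ be the largest degree with $\alpha_k\not\equiv0$, and extend $\alpha_k$ to a homogeneous harmonic polynomial in $\xi=t\omega$.

Project the $0a$ equation to degree $k+1$. The operators $\omega$ and $\nabla_S$ change the degree by $\pm1$, so only $T_k$, $T_{k+1}$ and $T_{k+2}$ enter. The last two contribute $O(t^{3-q}\log t)$, and the source is $O(t^{2-q})$. The term of order $t^{1-q-k}$ must therefore vanish by itself. It comes from the flat space limit $\partial_\xi\cdot D_a$ of \eqref{box0a}, and equals
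\begin{equation}
\partial_\xi\cdot D_a\,\frac{\alpha_k(\xi)}{|\xi|^{q-2+2k}}
=\frac{\xi^2\,\partial_\xi\cdot D_a\alpha_k-(q-2+2k)\,\xi\cdot D_a\alpha_k}{|\xi|^{q+2k}} .
\end{equation}
This function is harmonic in $\xi$, and so is entirely of degree $k+1$. We conclude that
\begin{equation}\label{twistor}
(\xi\cdot D_a)\,\alpha_k(\xi)\equiv0\pmod{\xi^2},\qquad a=1,\dots,p-1 .
\end{equation}

Equation \eqref{twistor} is an $H$-invariant first order system on $Z$. Its symbol is injective at every nonzero \emph{complex} covector $\zeta_{ai}$. Indeed, $\xi^2$ is an irreducible polynomial for $q\ge3$. If it divides $(\xi\cdot\zeta_a)\,\alpha_k$ with $\zeta_a\neq0$, it divides the harmonic polynomial $\alpha_k$, which then vanishes. A system with this property is of finite type \cite{Spencer}: by the Nullstellensatz, all derivatives of a solution of some fixed order are linear combinations of lower ones. A solution on a connected open set is thus determined by a finite jet at one point.

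The space of germs of solutions is therefore finite dimensional, and by homogeneity its dimension is the same at every point of $Z$. So germs can be continued along any path, and since $Z$ is contractible they extend to global solutions. Since $Z^\circ$ is connected, $\alpha_k$ is the restriction of a global solution.

The global solutions form a finite dimensional representation of $H$, and $\alpha_k$ is fixed by $\Gamma_\ell\cap H$. This subgroup is a lattice in the non-compact simple group $H$ \cite{BHC}. By the Borel density theorem \cite{Borel}, a vector fixed by such a lattice is fixed by $H$. The value of $\alpha_k$ at a point is then invariant under $SO(p-1)\times SO(q)$. Invariance under $SO(q)$ forces $k=0$, and invariance under $SO(p-1)$ forces $\alpha=\alpha_0$ to be built from $e_0$ and $\delta$. This proves \eqref{monopole}.

\subsection{Residues of homogeneous solutions}\label{sec:residue}

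Now let $J=0$. Average the $aa$ equation over $\omega$. By \eqref{boxaa} only $T_0$, $T_1$ and $T_2$ enter, and the coefficient of $t^{2-q}$ gives
\begin{equation}\label{residue}
L_u\alpha=(2-q)\,\alpha\qquad\text{for every unit vector } u\perp e_0 .
\end{equation}

For type $F$, this reads
\begin{equation}
y^2\,\partial_u(\partial_u\alpha)=(q-4)\,(u\cdot y)\,\partial_u\alpha .
\end{equation}
This is a first order linear equation for $\partial_u\alpha$ in the variable $u\cdot y$, and it is regular on any line in the direction $u$ that avoids $y=0$. Since $\alpha$ is a polynomial in $y^2$ and $e_0\cdot y$, we have $\partial_u\alpha=0$ at $u\cdot y=0$. Hence $\partial_u\alpha=0$ identically, and
\begin{equation}\label{Fresidue}
\alpha(y)\propto(e_0\cdot y)^4 .
\end{equation}

For type $G$, \eqref{residue} and \eqref{diag} give $3(6-q)\,\alpha(u,z)=0$ for all $u\perp e_0$ and all $z$. Every 2-plane contains such a $u$, so
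\begin{equation}\label{Gresidue}
\alpha=0 .
\end{equation}

\subsection{Removal of singularities}\label{sec:removal}

We now show that \emph{an admissible homogeneous solution with $\alpha=0$ on every locus extends smoothly to $X$.} We use two standard elliptic facts. First, on a sufficiently small ball in a leaf, the Dirichlet problem for $\Box_u-L_u$ is uniquely solvable, and the solution is bounded by twice the supremum of its boundary values. Second, $T$ obeys the elliptic equation $\sum_A(\Box_{AA}-L_{AA})T=0$ on $X$. A bounded solution of this equation extends smoothly across a locally finite union of closed submanifolds of codimension greater than two.

If $\alpha=0$, each $T_k$ is the regular solution of its radial equation. On a small punctured ball in a fiber over $Z^\circ$, the field $T$ then has the same harmonics as the solution of the Dirichlet problem with the same boundary values. The two agree. So $T$ is locally bounded near $Z^\circ$, and extends across it.

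The remaining singular set $\Sigma$ is a locally finite union of intersections $Z_\ell\cap Z_{\ell'}$, of codimension $2q$. Given $x\in\Sigma$, choose a unit vector $u\in V_x$ that is not orthogonal to any of the finitely many $\ell$ whose loci pass through $x$. Fiber $X$ by leaves over $Z_u$. On the fiber through $x$, these vectors have $|\ell_R|=|\ell\circ u|\sinh t$. A small sphere around $x$ in this fiber therefore avoids $\Sigma$. The same holds for the spheres of this radius in nearby fibers, and $T$ is uniformly bounded on them. Since $\dim\Sigma<\dim Z_u$, a dense set of fibers misses $\Sigma$ altogether. On those fibers the bound on the sphere gives a bound on the ball. By continuity $T$ is bounded near $x$, and hence extends across $\Sigma$.

\section{Determination of $f^{(4)}$ and $f^{(6)}$}\label{sec:proof}

\subsection{The linear problem}

Let $F$ be an admissible solution of \eqref{Feq}. By \eqref{Fresidue}, its residue on $Z_\ell$ is that of
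\begin{equation}
\rho_m\,\frac{(\ell\circ y)^4}{|\ell_R|^{q-2}},\qquad \ell\ {\rm primitive},\quad\ell\circ\ell=2m .
\end{equation}
The number $\rho_m$ depends only on $m$, by Eichler's criterion, and vanishes for large $m$. By \eqref{singular} and \eqref{phi}, the lift $\Phi[\psi]$ has
\begin{equation}\label{triangular}
\rho_m=2\gamma_q\sum_{k\ge1}k^{6-q}\,c(-k^2m).
\end{equation}
This triangular system is a bijection between finitely supported sequences $c(-m)$ and finitely supported sequences $\rho_m$. There is thus a unique $\psi$ for which all residues of $F-\Phi[\psi]$ vanish. This difference is smooth by Section \ref{sec:removal}, and zero by Section \ref{sec:smooth}. This proves (I).

The difference of two admissible solutions of \eqref{Geq} with the same $F$ is an admissible homogeneous solution. Its residues vanish by \eqref{Gresidue}, so it is smooth. Section \ref{sec:smooth} then gives (III).

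\subsection{The nonlinear constraint}

Suppose that $F=\Phi[\psi]$ with $\psi\ne0$, and that \eqref{Geq} has an admissible solution $G$. Let $m\ge1$ be the order of the pole of $\psi$. We may take the bound $M$ for $G$ to be at least $m$. Fix a primitive $\ell$ with $\ell\circ\ell=2m$, and let $Z=Z_\ell$.

Let $\sigma\in O(p,q)$ be the reflection in $\ell$. It need not preserve $\Lambda$. However, it is a symmetry of the equations, commutes with $\Gamma_\ell$, and fixes $Z$ pointwise. In the frames \eqref{fermi} it acts on a tensor field by $\omega\to-\omega$ and $e_0\to-e_0$. Split the couplings into their even and odd parts $F^\pm$ and $G^\pm$. Since $\varphi_\ell$ is even, \eqref{singular} shows that near $Z^\circ$
\begin{equation}\label{Fpm}
F^+=\rho\,(e_0\cdot y)^4\,t^{2-q}+O(t^{4-q}\log t),\qquad \rho\ne0,\qquad F^-\ \text{is smooth}.
\end{equation}

The odd part of \eqref{Geq} is an equation of the form \eqref{sourced} for $T=G^-$. Its source $J$ is bilinear in $F^+$ and $F^-$. The components of $\varphi_\ell$ depend only on $t$, so $J$ and its $D$-derivatives are $O(t^{2-q})$. Thus \eqref{monopole} applies. The tensor $\alpha$ there is even in $e_0$, while the spherical average of $G^-$ is odd. Hence $\alpha=0$, and every harmonic of $G^-$ is $O(t^{4-q}\log t)$.

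Now average the $0a$ equation over $\omega$. By \eqref{box0a}, its left side is $O(t^{3-q}\log t)$. Evaluate the right side at $y=e_0$ and $z\perp e_0$. From \eqref{Ldef} and \eqref{Fpm}, the only product that contributes at leading order is $F^+(e_0,e_0,e_0,e_0)\,F^-(e_a,e_0,z,z)$, and
\begin{equation}
J_{0a}(e_0,z)=-2\pi\rho\;t^{2-q}\,F^-(e_0,e_a,z,z)\big|_{t=0}+o(t^{2-q}).
\end{equation}
Comparing the two sides, we find a constraint on the 4-derivative coupling alone:
\begin{equation}\label{reflection}
\boxed{\;F^-(e_0,z,z,z)=0\quad{\rm on}\ Z^\circ,\quad\text{for all } z\perp e_0 .\;}
\end{equation}

We claim that this fails when $m\ge2$. Choose two orthogonal hyperbolic planes in $\Lambda$, with null bases $(n_1,n_1')$ and $(n_2,n_2')$ such that $n_1\circ n_1'=n_2\circ n_2'=1$. Take
\begin{equation}
\ell=n_1+m\,n_1',\qquad \ell'=n_1'+n_2+m\,n_2' .
\end{equation}
These span a primitive positive definite sublattice with $\ell\circ\ell=\ell'\circ\ell'=2m$ and $\ell\circ\ell'=1$. For integers with $kk'\ne0$, the vector $k\ell+k'\ell'$ has norm
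\begin{equation}
2\,(mk^2+kk'+mk'^2)\ge2\,(2m-1)>2m .
\end{equation}
So the only nonzero vectors of norm at most $2m$ in this sublattice are $\pm\ell$ and $\pm\ell'$.

At a generic point $x$ of $Z_\ell\cap Z_{\ell'}$, the lattice $\Lambda\cap V_x$ is exactly this sublattice. Near $x$, \eqref{singular} therefore gives
\begin{equation}
F^-=c(-m)\,(\varphi_{\ell'}-\varphi_{\sigma\ell'})+{\rm smooth}.
\end{equation}
On $Z$, the vectors $\ell'$ and $\sigma\ell'$ differ only in the sign of their component along $e_0$. Let $z$ be the unit vector along the part of $\ell'_L$ orthogonal to $e_0$. Then on $Z^\circ$,
\begin{equation}
F^-(e_0,z,z,z)=2\gamma_q\,c(-m)\,\frac{(\ell'\circ e_0)(\ell'\circ z)^3}{|\ell_R'|^{q-2}}+O\big(|\ell'_R|^{4-q}\log|\ell'_R|\big).
\end{equation}
Both $\ell'\circ e_0$ and $\ell'\circ z$ are nonzero at $x$, so this diverges as we approach $x$ within $Z^\circ$. That contradicts \eqref{reflection}. Hence $m=1$, and $\psi$ is a multiple of $1/\Delta$. This proves (II).

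For $m=1$ the same sublattice is $A_2$. Then $\sigma\ell'=\ell'-\ell$ is also a root, and its contribution to $F^-$ cancels that of $\ell'$, as it must for $G_*$ to exist.

Finally, for $F=\kappa F_*$ one admissible solution of \eqref{Geq} is $\kappa^2G_*$. Statement (III) gives all the others, and we arrive at \eqref{main}.

\section{Implications for the K3 CFT and the heterotic string}\label{sec:implications}

The physical content of \eqref{main} rests on the constraints \eqref{Feq} and \eqref{Geq}, on U-duality, and on the assumption that singularities at finite distance are of the admissible kind. The constant $\kappa$ is then fixed by the residue on a single root locus. For $q=5$ this residue is the $H^4$ coupling on the tensor branch of the $A_1$ $(2,0)$ theory, which is known and nonzero \cite{CDY}.

\subsection{The K3 CFT}

At weak type IIB coupling $g$, the components of $F_*$ and $G_*$ along the 20 multiplets that contain the CFT moduli grow like $g^{-1}$ and $g^{-2}$. Their coefficients are the $q=4$ integrals. The corresponding terms in $F$ and $G$ are the integrated four-point functions $A_{ijk\ell}$ and $B_{ij,k\ell}$ of half-BPS operators in the K3 CFT \cite[Section 5.1]{LSWY}.

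The term proportional to $\mu$ in \eqref{main} is of order $g^0$, which is genus one. It affects no other order of perturbation theory and no D-instanton contribution. In particular, \eqref{main} determines $A_{ijk\ell}$ and $B_{ij,k\ell}$ completely, with no assumption about higher loops in the heterotic string.

The case $q=4$ also characterizes these two functions intrinsically. Up to the scaling by $\kappa$, they are the only admissible solution of the constraints on the moduli space of the K3 CFT. This statement involves only the perturbative duality group $O(20,4;\mathbb Z)$.

\subsection{Heterotic non-renormalization}

For $q=8$, $F$ and $G$ are the coefficients of the $(\nabla\phi)^4$ and $\nabla^2(\nabla\phi)^4$ couplings of the heterotic string on $T^7$, and the string coupling is one of the coordinates on $X$. Here there is no additive ambiguity. Under the assumptions above, the conjectures of \cite{OP,BCP1} for this vacuum follow, with $\kappa$ fixed by the tree-level 4-derivative term.

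The weak coupling expansions of $F_*$ and $G_*$ are given in equations (9) and (15) of \cite{BCP1}. They end at one loop and two loops respectively, up to instantons. These non-renormalization properties are therefore consequences of supersymmetry and U-duality.

This also bears on $\mu$, through a physical argument that is not part of the classification. A genus three or higher contribution to the heterotic 6-derivative coupling on $T^5$ would produce a term on $T^5\times T^2$ proportional to the area of $T^2$, and we have just excluded such terms. This supplies the two-loop exactness assumed in \cite{LSWY}. If the six dimensional coupling is defined by the strong coupling limit used there, type II/heterotic duality then gives $\mu=0$.

\section{Discussions}

We have shown that the two protected tensor multiplet couplings of type IIB string theory on K3 are determined, up to the two constants in \eqref{main}, by their differential equations, duality invariance and a weak condition on their singularities. Neither the heterotic partition function nor the list of tensionless strings is an input.

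The constraint \eqref{reflection} that selects the roots is reminiscent of the $\vee$-conditions found by Veselov for the WDVV equations \cite{Veselov}. In both cases a quadratic equation, restricted to one singular locus, forces the singularities that cross it to cancel. It may be useful for constraining the charge lattices of other theories with sixteen supercharges.

Sections \ref{sec:smooth} and \ref{sec:sing} apply to any finite index subgroup of $\Gamma$, since finitely many orbits of primitive null vectors suffice in the unfolding. Statement (III), and the fact that $F$ is determined by its residues, hold in that generality. Our growth estimate does use $p-q=16$, and so does not cover the CHL models of \cite{BCP2,BCP3}. We have also excluded $q=6$, where the integrals diverge logarithmically, the equations acquire anomalous terms, and \eqref{Gresidue} no longer follows. Finally, we have not considered essential singularities along the $Z_\ell$, or singular loci of other shapes.

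\appendix

\section{Explicit check of the genus one lift}\label{app:theta}

Let $\theta=\theta_\lambda$ be given by \eqref{seed}. We let $L_u$ act on power series in $y$ by the first line of \eqref{Ldef}. In the parallel trivialization along a leaf, $\theta$ depends on the point only through $w=\lambda\circ u'$. Writing $y_u=u\cdot y$, we have
\begin{equation}
\partial_w\theta=(-4\pi\tau_2w+2\pi iy_u)\,\theta,\qquad \partial_u\theta=\Big(2\pi iw+\frac{\pi y_u}{\tau_2}\Big)\theta .
\end{equation}
It follows that $\partial_w^2\theta=-4\tau_2^2\,\partial_u^2\theta$ and $w\,\partial_w\theta=\frac{\tau_2}{\pi}\partial_u^2\theta-(1+y_u\partial_u)\theta$. By \eqref{leaf},
\begin{equation}
\Box_u\theta=|\lambda_R|^2\partial_w^2\theta+qw\,\partial_w\theta
=\Big(\frac{q\tau_2}{\pi}-4\tau_2^2|\lambda_R|^2\Big)\partial_u^2\theta-q\,(1+y_u\partial_u)\theta .
\end{equation}
On the other hand,
\begin{equation}
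-\frac{4i}{\pi}\tau_2^2\,\partial_{\bar\tau}\partial_u^2\theta
=\Big(\frac{q\tau_2}{\pi}-4\tau_2^2|\lambda_R|^2\Big)\partial_u^2\theta-\big(y^2\partial_u^2+4y_u\partial_u+2\big)\theta .
\end{equation}
Subtracting, summing over $\lambda$ and taking the quartic part gives
\begin{equation}
(\Box_u-L_u)\,\Theta_4=-\frac{4i}{\pi}\,\tau_2^2\,\partial_{\bar\tau}\,\partial_u^2\Theta_6 .
\end{equation}
The one-form $\psi\,\partial_u^2\Theta_6\,d\tau$ is modular invariant. By Stokes' theorem, $\Box_u-L_u$ applied to the truncated integral is a boundary term at $\tau_2=R$. Away from the singular loci, the terms with $\lambda\ne0$ decay exponentially after the $\tau_1$ integration. The term $\lambda=0$ is a multiple of $R^{q/2-3}$. Since $q\ne6$, there is no term of order $R^0$, and $\Phi[\psi]$ obeys \eqref{Feq}.

\section{The operators near a singular locus}\label{app:fermi}

Equation \eqref{box00} is the Laplacian of the leaf, whose metric is $dt^2+{\sf s}^2d\omega^2$. For the other two, take $K_ae_a=e_0$ and $K_ae_0=-e_a$. With no sum over $a$,
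\begin{equation}
[P_{0i},P_{aj}]=\delta_{ij}K_a,\qquad [P_{0i},K_a]=P_{ai},\qquad [K_a,P_{ai}]=P_{0i}.
\end{equation}
The derivative $D_{ai}$ acts at $g$ as the conjugate of $P_{ai}$ by $\exp(-t\,\omega\cdot P_0)$. Its components orthogonal to $\omega$ are therefore those of $P_{ai}$. For the components $D=\omega\cdot D_a$ and $P=\omega\cdot P_a$ we have
\begin{equation}\label{radialP}
D={\sf c}P-{\sf s}K_a,\qquad\text{that is,}\qquad P={\sf c}^{-1}(D+{\sf s}K_a).
\end{equation}

The expression $\sum_iP_{0i}P_{ai}T$ is the divergence on the leaf of the vector field $P_{ai}T$. Its radial component is $PT$, and its angular components are those of $D_aT$. The formula for the divergence in polar coordinates gives the first two terms of \eqref{box0a}. Symmetrizing in $0$ and $a$ adds $-\frac12\sum_i[P_{0i},P_{ai}]=-\frac q2K_a$.

Squaring the first relation in \eqref{radialP} at fixed $t$, and using $\omega\cdot P_0=\partial_t$, gives
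\begin{equation}
D^2={\sf c}^2P^2-{\sf c}{\sf s}\,(2PK_a+\partial_t)+{\sf s}^2K_a^2 .
\end{equation}
We eliminate $PK_a$ by the second relation. On the components of $T$, $K_a$ is a constant matrix and commutes with $D$. Hence $P^2={\sf c}^{-2}(D+{\sf s}K_a)^2+\tanh t\,\partial_t$. Adding the directions orthogonal to $\omega$ gives \eqref{boxaa}.

\section{Matrix elements of $L_u$}\label{app:algebra}

We use the Euclidean inner product on tensors, for which $N_u$ is symmetric. The identity $G_{A(B,CD)}=0$ and the definition of $\wedge$ give
\begin{equation}\label{wedge}
\langle G,b\wedge b'\rangle=3\,G_{AB,CD}\,b_{AB}\,b'_{CD},\qquad \tr(\delta\wedge b)=(p-2)\,b+(\tr b)\,\delta .
\end{equation}

\subsection{The lower bound}

For orthonormal $u_1,\dots,u_{16}$ we have $0\le\sum_k\langle T,N_{u_k}T\rangle\le4|T|^2$. The last terms of $L_u$ contribute
\begin{equation}
\langle F,y^2\partial_u^2F\rangle=12\,\langle\tr F,F_{uu}\rangle,\qquad
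\langle G,2\,\delta\wedge G_{uu}\rangle=6\,\langle\tr G,G_{uu}\rangle .
\end{equation}
Write $\tr T=b+b'$, where $b=\sum_kT_{u_ku_k}$ and $b'$ is the trace over the remaining $q$ directions. By the Cauchy-Schwarz inequality,
\begin{equation}
\sum_k\langle\tr T,T_{u_ku_k}\rangle=\langle b+b',b\rangle\ge-\tfrac14|b'|^2\ge-\tfrac q4|T|^2 .
\end{equation}
The left side of \eqref{tracebound} is therefore at least $-|T|^2$ times
\begin{equation}
q-2+\frac{4(q-4)+3q}{16}\quad({\rm type}\ F),\qquad
2q-6+\frac{4\max(q-6,0)+\frac32q}{16}\quad({\rm type}\ G).
\end{equation}
Both numbers are less than $q+4$ for $4\le q\le8$.

\subsection{Four-derivative coupling}

Let $Y$ be a harmonic quartic and $b$ a harmonic quadratic. We use the inner product on polynomials for which $\partial/\partial y$ is adjoint to $y$. On quartics it is proportional to the tensor inner product. Multiples of $y^2$ are orthogonal to $Y$, and
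\begin{equation}
N_u(y^2b)=2(u\cdot y)^2b+y^2N_ub,\qquad \partial_y^2(y^2b)=(2p+8)\,b .
\end{equation}
Hence
\begin{equation}
\langle Y,L_u(y^2b)\rangle=2(4-q)\,\langle\partial_u^2Y,b\rangle,\qquad
\langle y^2b,L_uY\rangle=2(p-q+8)\,\langle\partial_u^2Y,b\rangle .
\end{equation}
Choosing $b=\partial_u^2Y\ne0$ in \eqref{symmetry} gives the first line of \eqref{signs}.

\subsection{Six-derivative coupling}

The three irreducible pieces consist of the traceless tensors $W$, the tensors $\delta\wedge b$ with $b$ traceless, and the multiples of $\delta\wedge\delta$. The operator $N_u$ is a derivation with $N_u\delta=2\,u\otimes u$, and $(\delta\wedge\delta)_{uu}=2(\delta-u\otimes u)$. Therefore
\begin{equation}\label{Lconst}
L_u(\delta\wedge\delta)=2(5-q)\,\big(\delta\wedge\delta+2\,(u\otimes u)\wedge\delta\big).
\end{equation}
Using \eqref{wedge}, we obtain
\begin{equation}
\begin{aligned}
\langle\delta\wedge b,L_u(\delta\wedge\delta)\rangle&=12(p-2)\,(5-q)\,b(u,u),\\
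\langle\delta\wedge\delta,L_u(\delta\wedge b)\rangle&=12(p-2)\,\big[(6-q)+(p-1)\big]\,b(u,u),\\
\langle W,L_u(\delta\wedge b)\rangle&=6\,(6-q)\,\langle W_{uu},b\rangle,\\
\langle\delta\wedge b,L_uW\rangle&=6\,\big[(6-q)+(p-2)\big]\,\langle W_{uu},b\rangle .
\end{aligned}
\end{equation}
In each square bracket, the first term comes from $N_u$ and the second from $2\,\delta\wedge G_{uu}$. For $p-q=16$ the brackets equal 21 and 20. The common factors $b(u,u)$ and $\langle W_{uu},b\rangle$ can be chosen nonzero, so \eqref{symmetry} gives the second line of \eqref{signs}.

\end{document}
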